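\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Liouville action and minimal area]{Liouville action and minimal area on quasi-Fuchsian deformation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Park and Teo computed the classical Liouville action of Fuchsian groups with parabolic and elliptic elements. We extend their formula to a two-sided estimate on the whole quasi-Fuchsian deformation space, sharp to leading order at the Fuchsian locus. It follows from two inequalities relating the action, its first variation, and the least area of a surface separating the ends of the quasi-Fuchsian 3-manifold. As a consequence, Nehari's bound for the Schwarzian derivative improves in the $L^2$ norm by a factor greater than $3$, and so does Schlenker's bound for the renormalized volume. We show that the new constants are optimal to within one per cent.
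\end{abstract}

\maketitle

\section{Introduction}

The classical Liouville action of a quasi-Fuchsian group was constructed by Takhtajan and Teo \cite{TT}, and Park and Teo \cite{PT} extended it to groups with parabolic and elliptic elements. The first main theorem of \cite{PT} gives its value at Fuchsian groups and its first two variations. In this paper we obtain global versions of these results, valid at every point of the deformation space.

We use the notation of \cite{PT}. Let $\Gamma$ be a marked, normalized quasi-Fuchsian group of type $(g,n;m_1,\ldots,m_r)$ with $3g-3+n+r>0$, and let $\mathfrak D(\Gamma)$ be its deformation space. Let $\Omega_1\sqcup\Omega_2$ be its region of discontinuity, and put $X=\Gamma\backslash\Omega_1$, $Y=\Gamma\backslash\Omega_2$ and $M=\Gamma\backslash\mathbb U^3$. In the hyperbolic metric $\rho|dz|^2=e^{\varphi}|dz|^2$, each of $X$ and $Y$ has area
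\[
A=2\pi\chi(X),\qquad \chi(X)=2g-2+n+\sum_{j=1}^r\Big(1-\frac1{m_j}\Big)>0.
\]
For the holomorphic quadratic differential $\vartheta=2\varphi_{zz}-\varphi_z^2$ and a harmonic Beltrami differential $\mu$, put
\[
\|\vartheta\|_X^2=\iint_X|\vartheta|^2\rho^{-1}d^2z,\qquad
\|\mu\|_{WP}^2=\iint_{X\sqcup Y}|\mu|^2\rho\,d^2z,
\]
and define $\|\vartheta\|_Y$ similarly. By \cite[Theorem 1.1]{PT}, the classical Liouville action $S$ takes the value
\[
S_0=8\pi\chi(X)+4\sum_{j=1}^rD\big(e^{2\pi i/m_j}\big)
\]
at Fuchsian groups, where $D$ is the Bloch--Wigner function, and its variations are
\begin{equation}\label{e:PT}
L_\mu S=\iint_{X\sqcup Y}\vartheta\mu\,d^2z,\qquad L_{\bar\mu}L_\mu S=-\|\mu\|_{WP}^2 .
\end{equation}
Let $a(\Gamma)$ be the least area of a surface separating the two ends of $M$; see Subsection \ref{ss:min} for the precise definition. Our main result is proved in Section \ref{s:bounds}.

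\begin{theorem}\label{t:main}
For every quasi-Fuchsian group $\Gamma$ as above,
\begin{equation}\label{e:main}
\exp\Big(\frac{S-S_0}{A}\Big)\ \le\ \Big(\frac{2a(\Gamma)}{A}-1\Big)^2\ \le\ 1-\frac{\max\{\|\vartheta\|_X^2,\|\vartheta\|_Y^2\}}{A}.
\end{equation}
Both inequalities are strict unless $\Gamma$ is Fuchsian.
\end{theorem}

Since $\vartheta=\partial S$, the outer terms of \eqref{e:main} give a differential inequality for $S$. We apply it on the Bers slices, that is, the submanifolds of $\mathfrak D(\Gamma)$ on which $Y$ is fixed. Write $d_{WP}$ for the Weil--Petersson distance between $X$ and the mirror image $\bar Y$ of $Y$.

\begin{theorem}\label{t:two}
On $\mathfrak D(\Gamma)$,
\begin{equation}\label{e:two}
\|\vartheta\|_X^2\le-A\log\Big(1-\frac{\|\vartheta\|_X^2}{A}\Big)\le S_0-S\le 2A\log\cosh\frac{d_{WP}}{\sqrt A}\le d_{WP}^2 .
\end{equation}
On each Bers slice, the ratio of the outer terms tends to $1$ as $X\to\bar Y$, and the function $\log\big(1-e^{(S-S_0)/A}\big)$ is plurisubharmonic.
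\end{theorem}

The Fuchsian formula of \cite{PT} is the case $d_{WP}=0$ of \eqref{e:two}, and the last assertion strengthens the plurisubharmonicity of $-S$ on Bers slices. For torsion-free groups with $X$ compact, the inequality $S\le S_0$ is due to Teo \cite{Teo}. By the holography principle, $V=(S_0-S)/4$ is the renormalized volume of $M$, normalized to vanish at Fuchsian groups. The inequality $V\geq0$ and its extension to other convex cocompact manifolds were also proved in \cite{BBB}, \cite{VP}. Theorem \ref{t:main} also refines, for $a(\Gamma)$, Uhlenbeck's bounds $A/2$ and $A$ for the area of a stable minimal surface homeomorphic to $X$ (see \cite{Hass}).

Far from the Fuchsian locus, the growth of $V$ is controlled by
\[
c_*=\sup_\Gamma\frac{\|\vartheta\|_X}{\sqrt A},
\]
where $\Gamma$ runs over the quasi-Fuchsian groups of all types. Nehari's theorem gives $c_*\le3$, and Theorem \ref{t:main} gives $c_*\le1$. In Section \ref{s:constant} we show that $1$ is not the optimal value, but is close to it.

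\begin{theorem}\label{t:const}
We have $0.99<c_*<1$. For every quasi-Fuchsian group,
\begin{equation}\label{e:lin}
V\le\frac{c_*}2\sqrt A\;d_{WP}.
\end{equation}
If $\psi$ is a pseudo-Anosov mapping class of a closed surface of hyperbolic area $A$, with mapping torus $M_\psi$ and Weil--Petersson translation length $\|\psi\|_{WP}$, then
\begin{equation}\label{e:torus}
\vol(M_\psi)\le\frac{c_*}2\sqrt A\;\|\psi\|_{WP}.
\end{equation}
Both \eqref{e:lin} and \eqref{e:torus} are false if $c_*$ is replaced by $0.99$.
\end{theorem}

We do not determine the exact value of $c_*$. With $3$ in place of $c_*$, the inequality \eqref{e:lin} is due to Schlenker \cite{Sch} for closed surfaces, and \eqref{e:torus} is due to Kojima--McShane \cite{KM} and Brock--Bromberg \cite{BB}. Rudd \cite{Rudd} has recently improved the constant for mapping tori by a different method, based on scalar curvature. We have not compared his value with ours, but by the last assertion of the theorem no valid constant is more than one per cent below $c_*$.

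To prove Theorem \ref{t:main}, we minimize area minus $2h$ times volume for each $h\in(-1,1)$. Differential inequalities for such minima go back to Bavard--Pansu \cite{BP} and Bray \cite{Bray}. The closest earlier work is that of Vargas Pallete and Viana \cite{VPV}. They use the same functional, recover the renormalized volume from the isoperimetric profile, and prove monotonicity of the Hawking mass, which for a surface of area $a$ and mean curvature $h$ has the form $-\sqrt a\,(A-(1-h^2)a)$. We use $a\,(A-(1-h^2)a)$ instead. This quantity is monotone because the Ricci curvature, and not only the scalar curvature, is constant, and as $h\to1$ it detects $\|\vartheta\|_X$.

The paper is organized as follows. Section \ref{s:ends} recalls the geometry of the ends of $M$. Section \ref{s:cmc} treats the minimization problem. Theorems \ref{t:main} and \ref{t:two} are proved in Section \ref{s:bounds}, and Theorem \ref{t:const} in Section \ref{s:constant}. Appendix \ref{s:app} contains an estimate for a hyperbolic cone metric which is needed for the lower bound on $c_*$.

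\section{The Liouville action and the ends of a quasi-Fuchsian 3-manifold}\label{s:ends}

\subsection{The equidistant foliation}
Suppose first that $\Gamma$ is torsion-free. We recall the foliation of the ends of $M$ determined by $\rho$; see \cite{Ep}, \cite{KS} and, when there are cusps, Theorem 1 of \cite{GMR} and the expansion following it. The boundary defining function of \cite{GMR} is our $2e^{-t}$.

For some $t_0>0$ there are disjoint collars $X\times[t_0,\infty]$ and $Y\times[t_0,\infty]$ of the boundary of $M\cup X\cup Y$, whose complement has finite volume, and on which the hyperbolic metric is
\[
dt^2+\tfrac14\,\rho\big((e^t+e^{-t}B)\,\cdot\,,(e^t+e^{-t}B)\,\cdot\,\big),\qquad
\rho(B\,\cdot\,,\cdot)=\rho|dz|^2+\operatorname{Re}(\vartheta\,dz^2).
\]
The eigenvalues of $B$ are $1\pm\sqrt p$, where $p=|\vartheta|^2\rho^{-2}$. Since $\vartheta$ is twice the Schwarzian derivative of a Riemann map of $\Omega_1$ or $\Omega_2$, Nehari's theorem gives $p\le9$. The area form of the leaf at height $t$ is $\alpha\rho\,d^2z$, where
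\begin{equation}\label{e:alpha}
\alpha=\cosh^2t-\frac p4e^{-2t}=\frac{\partial\beta}{\partial t},\qquad
\beta=\frac{t+\sinh t\cosh t}2+\frac p8e^{-2t}.
\end{equation}
Put $M^X_t=X\times(t,\infty)$, $M^Y_t=Y\times(t,\infty)$ and $N_t=M\setminus(M_t^X\cup M^Y_t)$. For $t>t_0$, stretching the collars shows that $N_t$ is homeomorphic to $M\cup X\cup Y$, and hence to $X\times[0,1]$ by \cite{Mar}.

A general $\Gamma$ has a torsion-free normal subgroup $\Gamma'$ of finite index by Selberg's lemma. The foliation for $\Gamma'$ is invariant under $\Gamma/\Gamma'$, so it descends to $M$.

\subsection{Renormalized volume}
By \eqref{e:alpha}, the limit
\[
V=\lim_{t\to\infty}\big(\vol(N_t)-A(t+\sinh t\cosh t)\big)
\]
exists. The next lemma is the holography principle of \cite{PT} for the hyperbolic metric. We include the argument because \cite{PT} truncates $M$ in a different way.

\begin{lemma}\label{l:hol}
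On $\mathfrak D(\Gamma)$ we have $S_0-S=4V$.
\end{lemma}

\begin{proof}
For torsion-free $\Gamma$, the function $V$ differs by a constant from the renormalized volume of \cite{KS}, \cite{GMR}. In our notation, their variation formula \cite[Theorem 2]{GMR} says that the derivative of $V$ along the real tangent vector $\mu$ is $-\frac12\operatorname{Re}\iint_{X\sqcup Y}\vartheta\mu\,d^2z$. Both sides are multiplied by the index on passing to $\Gamma'$, so this holds for every $\Gamma$. By \eqref{e:PT}, $S+4V$ is constant on the connected space $\mathfrak D(\Gamma)$. At a Fuchsian group $S=S_0$, and $V=0$ because the metric of $M$ is $dt^2+\cosh^2t\,\rho|dz|^2$, $t\in\mathbb R$.
\end{proof}

\section{Surfaces of constant mean curvature}\label{s:cmc}

\subsection{The minimization problem}\label{ss:min}
Call a set $E\subset M$ of finite perimeter \emph{admissible} if $M_t^Y\subset E\subset M\setminus M_t^X$ for some $t$, and define
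\[
a(\Gamma)=\inf\{\Per(E)\,:\,E\text{ admissible}\}.
\]
Lemma \ref{l:exist} below shows that the infimum is attained for $\Gamma'$. Since
\[
\Per(E\cup E')+\Per(E\cap E')\le\Per(E)+\Per(E'),
\]
the union of the $\Gamma/\Gamma'$-translates of a minimizer is an invariant minimizer. Hence $a(\Gamma')=[\Gamma:\Gamma']\,a(\Gamma)$. The quantities $A$, $V$, $\|\vartheta\|_X^2$ and $\|\vartheta\|_Y^2$ scale in the same way. By Lemma \ref{l:hol} it therefore suffices to prove Theorem \ref{t:main} for torsion-free groups, and \emph{we assume that $\Gamma$ is torsion-free in the rest of this section}.

Fix an admissible set $E_0$. For admissible $E$ and $-1<h<1$, put
\begin{gather*}
v(E)=\vol(E\setminus E_0)-\vol(E_0\setminus E),\\
F_h(E)=\Per(E)-2h\,v(E),\qquad W(h)=\inf_EF_h(E).
\end{gather*}
Then $W$ is concave and $W(0)=a(\Gamma)$. Interchanging $X$ and $Y$, and replacing all sets by their complements, changes $W(h)$ into $W(-h)$.

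For $z\in X$ let $E_z=\{t>t_0:(z,t)\in E\}$. For almost every $z$ this is, up to a null set, a finite union of bounded intervals. Since the form $\alpha\rho\,d^2z$ has norm one, for $R\ge t_0$ we have
\begin{equation}\label{e:slice}
\Per(E;M_R^X)\ge\iint_X\ \sum_{t\in\partial E_z,\ t>R}\alpha(t,z)\,\rho\,d^2z .
\end{equation}

\begin{lemma}\label{l:exist}
For each $h\in(-1,1)$ the functional $F_h$ has a minimizer. The boundary $\Sigma$ of a minimizer is a smooth, properly embedded surface of finite area, with principal curvatures $h\pm\lambda$ for a function $\lambda\ge0$, and
\begin{equation}\label{e:stab}
\mathcal I(f):=\int_\Sigma\Big(|\nabla f|^2+2(1-h^2-\lambda^2)f^2\Big)\ge0\qquad\text{for }f\in C_c^\infty(\Sigma).
\end{equation}
\end{lemma}

\begin{proof}
As $p$ is bounded, there is $T>t_0$ such that $\partial_t\alpha\ge2|h|\alpha$ for $t\ge T$ in both ends. Let $E$ be admissible. For almost every $R\ge T$ and $z\in X$, integration of this inequality over $E_z\cap(R,\infty)$ gives
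\[
\sum_{t\in\partial E_z,\ t>R}\alpha(t,z)\ge \mathbf 1_{E_z}(R)\,\alpha(R,z)+2h\int_{E_z\cap(R,\infty)}\alpha\,dt .
\]
With \eqref{e:slice}, this shows that $F_h(E\setminus M_R^X)\le F_h(E)$. By symmetry $F_h(E\cup M_R^Y)\le F_h(E)$. So there is a minimizing sequence of sets which agree outside $N_{T+1}$. Since $N_{T+1}$ has finite volume, their perimeters are bounded, and a subsequence converges in $L^1_{\mathrm{loc}}$ and hence in $L^1$. The limit minimizes $F_h$ among all admissible sets.

Compactly supported changes preserve admissibility, so the boundary of a minimizer is smooth by the regularity theorem for isoperimetric surfaces \cite{Mor}. The first variation shows that its mean curvature is $h$. The second variation of $F_h$ is $\mathcal I$, since the Ricci curvature of $M$ is $-2$.
\end{proof}

The Gauss equation and the holomorphicity of the Hopf differential give, for the curvature $K$ of $\Sigma$,
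\begin{equation}\label{e:GC}
K=-(1-h^2)-\lambda^2<0,\qquad \Delta\log\lambda=2K\quad\text{where }\lambda\ne0.
\end{equation}
Choose compactly supported functions $f_k\uparrow1$ on $\Sigma$, with $0\le f_k\le 1$ and $|\nabla f_k|\le1$, which are eventually equal to $1$ on each compact set. As $\Sigma$ has finite area, $\int|\nabla f_k|^2\to0$. Thus \eqref{e:stab} shows that $\lambda^2$ is integrable, and \eqref{e:stab} extends to all bounded functions with bounded gradient.

\begin{lemma}\label{l:GB}
We have $\int_\Sigma K\le-A$.
\end{lemma}

\begin{proof}
For large $t$, the surface $\Sigma$ lies in the interior of $N_t\simeq X\times[0,1]$, and $E\cap N_t$ is a proper cobordism from $\Sigma$ to one boundary component. So the projection $\Sigma\to X$ is proper and has degree one. Some component $\Sigma_0$ therefore has nonzero degree. Then $\Sigma_0$ is compact if and only if $X$ is, and $H^1(X;\mathbb R)\to H^1(\Sigma_0;\mathbb R)$ is injective by Poincar\'e duality.

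The surface $\Sigma_0$ is complete and has integrable curvature. By the theorems of Cohn-Vossen and Huber \cite{Hub}, it has finite topological type, and $\int_{\Sigma_0}K$ is at most $2\pi$ times its Euler characteristic. By the previous paragraph this Euler characteristic is at most that of $X$, which is $-A/2\pi$. The other components contribute negatively by \eqref{e:GC}.
\end{proof}

\subsection{A monotone quantity}
For $0\le h<1$, let $W'$ be the right derivative of $W$, and put
\[
a(h)=W(h)-hW'(h),\qquad b(h)=\frac{2(1-h^2)a(h)}A-1,\qquad q(h)=\frac{1-b(h)^2}{1-h^2}.
\]
These functions are right continuous, and $a(0)=a(\Gamma)$. Since $W$ is concave, $da=-h\,dW'$ is a nonnegative measure.

\begin{lemma}\label{l:mono}
On $[0,1)$ we have $b\ge0$, and $q$ is nonincreasing. If $q$ is constant, then $q=0$.
\end{lemma}

\begin{proof}
At almost every $h\in(0,1)$ the function $W'$ is differentiable, and then $W$ has a second order Taylor expansion. Fix such an $h$ and a minimizer $E$ with boundary $\Sigma$. For $f\in C_c^\infty(\Sigma)$, let $E_\delta$ be obtained by moving $\Sigma$ the distance $\delta f$ along its outer normal. Then
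\begin{align*}
W(h+\delta)&\le F_h(E_\delta)-2\delta\,v(E_\delta)\\
&=W(h)-2\delta\,v(E)+\frac{\delta^2}2\Big(\mathcal I(f)-4\int_\Sigma f\Big)+o(\delta^2).
\end{align*}
Hence $W'(h)=-2v(E)$, so that $a=a(h)$ is the area of $\Sigma$, and
\begin{equation}\label{e:W2}
W''(h)\le\mathcal I(f)-4\int_\Sigma f .
\end{equation}
By means of the functions $f_k$, this extends to all bounded $f$ with bounded gradient. By \eqref{e:GC} and Lemma \ref{l:GB},
\begin{equation}\label{e:I1}
\mathcal I(1)=4(1-h^2)a+2\int_\Sigma K\le2Ab .
\end{equation}
Thus $W''(h)\le2Ab\kappa^2-4a\kappa$ for every constant $\kappa$. As $W''(h)$ is finite and $a>0$, we must have $b(h)>0$. Taking $\kappa=a/(Ab)$ and using $a'=-hW''$, we get
\begin{equation}\label{e:ode}
W''\le-\frac{2a^2}{Ab},\qquad Ab\,a'\ge2ha^2\qquad\text{almost everywhere.}
\end{equation}
In particular the one-sided limits $b_\pm$ of $b$ are nonnegative everywhere. Now $A^2q/4=Aa-(1-h^2)a^2$, and $da\ge a'\,dh$. The product rule for functions of bounded variation gives
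\[
\frac{A^2}4\,dq=-A\,\frac{b_++b_-}2\,da+2ha^2\,dh\le\big(2ha^2-Ab\,a'\big)\,dh\le0 .
\]

If $q$ is constant, equality holds in \eqref{e:ode} for some $h>0$ as above. Then equality holds in \eqref{e:I1}, and the constant $\kappa=a/(Ab)$ minimizes the right side of \eqref{e:W2}. The Euler--Lagrange equation $\kappa(1-h^2-\lambda^2)=1$ shows that $\lambda$ is constant, so $\lambda=0$ by \eqref{e:GC}. Hence $A=-\int_\Sigma K=(1-h^2)a$, which means that $q=0$.
\end{proof}

\subsection{The limit $h\to1$}
By \eqref{e:alpha}, there are constants $V_X$ and $V_Y$ such that, for $t\ge t_0$,
\[
v(M\setminus M_t^X)=V_X+\iint_X\beta\rho\,d^2z,\qquad -v(M_t^Y)=V_Y+\iint_Y\beta\rho\,d^2z .
\]
The sum of the left sides is $\vol(N_t)$, so $V_X+V_Y=V$. Put
\[
U(h)=W(h)-A(1-h\artanh h).
\]

\begin{lemma}\label{l:asym}
We have $U(h)\to-2V_X$ as $h\to1$. For $h$ close to $1$,
\begin{equation}\label{e:upper}
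U(h)\le-2hV_X-\frac{1-h}4\,\|\vartheta\|_X^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\tau=\artanh h$ and write
\[
\alpha-2h\beta=G(t)-\frac{1+h}4\,p\,e^{-2t},\qquad G(t)=\cosh^2t-h(t+\sinh t\cosh t).
\]
Since $G'=2\cosh^2t\,(\tanh t-h)$, the minimum of $G$ is $G(\tau)=1-h\tau$. Also $(1+h)e^{-2\tau}=1-h$. So \eqref{e:upper} is the inequality $W(h)\le F_h(M\setminus M_\tau^X)$.

For the lower bound, let $E$ be admissible. Let $t(z)$ be the essential supremum of $E_z$, with $t(z)=t_0$ if $E_z$ is null. Then
\[
v(E)\le V_X+\iint_X\beta(t(z),z)\,\rho\,d^2z .
\]
Together with \eqref{e:slice} for $R=t_0$, this gives
\[
F_h(E)\ge-2hV_X+\iint_X\min\Big\{-2h\beta(t_0,z),\ \inf_{t\ge t_0}(\alpha-2h\beta)(t,z)\Big\}\rho\,d^2z .
\]
For $t\ge\tau/2$ we have $\alpha-2h\beta\ge1-h\tau-5e^{-\tau}$, because $p\le9$. For $t_0\le t\le\tau/2$ we have $G(t)\ge-t$, and so $\alpha-2h\beta\ge-\tau/2-5$. When $h$ is close to $1$, both $-\tau/2-5$ and $-2h\beta(t_0,z)$ exceed $1-h\tau$, for all $z$. Hence $U(h)\ge-2hV_X-5Ae^{-\tau}$.
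\end{proof}

\section{Bounds for the classical Liouville action}\label{s:bounds}

\subsection{Comparison with the minimal area}

\begin{proof}[Proof of Theorem \ref{t:main}]
We may assume that $\Gamma$ is torsion-free. The function $U$ is locally Lipschitz, and for almost every $h\in(0,1)$,
\[
h^2\Big(\frac Uh\Big)'=\frac A{1-h^2}-a(h)=\frac{A\,(1-b(h))}{2(1-h^2)} .
\]
Integrating and using Lemma \ref{l:asym}, we obtain
\begin{equation}\label{e:int}
-2V_X-\frac{U(h)}h=\frac A2\int_h^1\frac{1-b(x)}{x^2(1-x^2)}\,dx,\qquad 0<h<1.
\end{equation}
The two inequalities of the theorem come from the limits $h\to1$ and $h\to0$ in this identity.

Fix $h_0\in[0,1)$. By Lemma \ref{l:mono}, $b(x)\ge\sqrt{1-q(h_0)(1-x^2)}$ for $x\ge h_0$. So the upper limit of the integrand in \eqref{e:int} as $x\to1$ is at most $q(h_0)/2$. By \eqref{e:upper}, the left side of \eqref{e:int} is at least $(1-h)\|\vartheta\|_X^2/4h$ for $h$ close to $1$. Dividing by $1-h$ and letting $h\to1$, we find that
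\begin{equation}\label{e:q}
\|\vartheta\|_X^2\le A\,q(h_0).
\end{equation}
Put $b_0=b(0)=2a(\Gamma)/A-1$. The case $h_0=0$ of \eqref{e:q} is $\|\vartheta\|_X^2\le A(1-b_0^2)$. The same bound holds for $Y$ by symmetry. This proves the second inequality in \eqref{e:main}, and shows that $0\le b_0\le1$.

Next put $w(x)=\sqrt{b_0^2+(1-b_0^2)x^2}$. The inequality $q(x)\le q(0)$ says that $b(x)\ge w(x)$. So
\[
\varepsilon(h)=\frac A2\int_h^1\frac{b(x)-w(x)}{x^2(1-x^2)}\,dx
\]
is nonnegative and nonincreasing. Differentiation shows that
\[
\int_h^1\frac{1-w(x)}{x^2(1-x^2)}\,dx=\frac{1-w(h)}h+\log\frac{w(h)+h}{1+h}.
\]
Add \eqref{e:int} to its analogue for $Y$, which involves $V_Y$, $U(-h)$ and the same $b_0$. The result is
\[
-2V+\varepsilon(h)\le\frac{U(h)+U(-h)}h+A\,\frac{1-w(h)}h+A\log\frac{w(h)+h}{1+h}.
\]
Concavity gives $W(h)+W(-h)\le2W(0)=A(1+b_0)$, that is,
\[
U(h)+U(-h)\le A(b_0-1)+2Ah\artanh h .
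\]
Since $w(h)\ge b_0$, it follows that
\[
-2V+\varepsilon(h)\le2A\artanh h+A\log\frac{w(h)+h}{1+h}.
\]
Letting $h\to0$, we conclude that $b_0>0$ and $-2V+\varepsilon(0^+)\le A\log b_0$. By Lemma \ref{l:hol}, this gives the first inequality in \eqref{e:main}.

If the first inequality is an equality, then $\varepsilon(0^+)=0$, so $q$ is constant. If the second is an equality, say with the maximum attained at $X$, then $q$ is constant by \eqref{e:q}. In either case $q=0$ by Lemma \ref{l:mono}. Hence $\vartheta=0$, the Riemann map of $\Omega_1$ is a M\"obius transformation, and $\Gamma$ is Fuchsian.
\end{proof}

\subsection{The action on a Bers slice}

\begin{proof}[Proof of Theorem \ref{t:two}]
Put $\Phi=S_0-S$. Theorem \ref{t:main} gives
\begin{equation}\label{e:grad}
\|\vartheta\|_X^2\le A\big(1-e^{-\Phi/A}\big),
\end{equation}
which is the second inequality in \eqref{e:two}. The first and the last are elementary. On a Bers slice, \eqref{e:grad} shows that $\Phi>0$ except at the Fuchsian point $X=\bar Y$. Define $y\ge0$ by $\Phi=2A\log\cosh y$. By \eqref{e:PT} and \eqref{e:grad}, away from the Fuchsian point,
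\[
2A\tanh y\;\|dy\|_{WP}=\|d\Phi\|_{WP}=2\|\vartheta\|_X\le2\sqrt A\,\tanh y .
\]
So $y\le d_{WP}/\sqrt A$, which is the third inequality.

Let $\mu$ be a harmonic Beltrami differential of norm one tangent to the slice at the Fuchsian point, and consider the deformations by $\epsilon\mu$ for small $\epsilon\in\mathbb C$. Then $d_{WP}=|\epsilon|+O(|\epsilon|^2)$. By \eqref{e:PT}, there is a constant $c$ such that
\[
\Phi=|\epsilon|^2+\operatorname{Re}(c\epsilon^2)+O(|\epsilon|^3).
\]
The inequality $\Phi\le d_{WP}^2$ forces $c=0$. Therefore
\[
|\epsilon|+O(|\epsilon|^2)=|\partial\Phi/\partial\epsilon|\le\big(1+O(|\epsilon|)\big)\|\vartheta\|_X,
\]
uniformly in $\mu$. Together with \eqref{e:two}, this shows that $\|\vartheta\|_X/d_{WP}\to1$.

Finally, at a point of the slice where $\Phi>0$, \eqref{e:PT} shows that the Levi form of $\log(1-e^{-\Phi/A})$ in the direction $\mu$ is
\[
\frac1{A(e^{\Phi/A}-1)}\left(\|\mu\|_{WP}^2-\frac{\big|\iint_X\vartheta\mu\,d^2z\big|^2}{A(1-e^{-\Phi/A})}\right).
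\]
This is nonnegative by \eqref{e:grad} and the Cauchy--Schwarz inequality. At the Fuchsian point the function tends to $-\infty$, so it is plurisubharmonic on the whole slice.
\end{proof}

\section{The best constant in the bound for $\vartheta$}\label{s:constant}

\subsection{A uniform gap}
By Theorem \ref{t:main}, the equality $c_*=1$ would require minimal surfaces with area arbitrarily close to $A/2$ in ratio. Their Hopf differentials would have nearly constant norm, which negative curvature forbids. A similar mechanism produces the gap in Hedenmalm's zero packing problem \cite{Hed}.

\begin{theorem}\label{t:gap}
There is a universal constant $\delta>0$ such that $2a(\Gamma)/A-1\ge\delta$ for all quasi-Fuchsian groups. Consequently $c_*\le\sqrt{1-\delta^2}<1$.
\end{theorem}

\begin{proof}
We may assume that $\Gamma$ is torsion-free. Let $\Sigma$ be the surface of Lemma \ref{l:exist} for $h=0$, with area $a=a(\Gamma)$. The universal cover of each component is a complete two-sided minimal surface immersed in $\mathbb U^3$, and it is stable by \cite{FCS}. Schoen's curvature estimate \cite{Schoen} and elliptic regularity give universal bounds for its second fundamental form and for each covariant derivative of it. So the smooth function $s=\lambda^2$ and its first three derivatives are bounded by a universal constant. In particular $\mathcal I(\Delta s)\le Ca$ with $C$ universal, and the functions $f_k$ justify the integrations by parts below.

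Define $\eta$ by $\int_\Sigma s=(1-\eta)a$. Then $\mathcal I(1)=2a\eta$, so $0\le\eta\le1$. By \eqref{e:GC}, $s\Delta s-|\nabla s|^2=-4s^2(1+s)$. Hence
\[
\int_\Sigma|\nabla s|^2=2\int_\Sigma s^2(1+s)\ge2a(1-\eta)^2 .
\]
On the other hand, the Cauchy--Schwarz inequality for the nonnegative form $\mathcal I$, applied to $1$ and $\Delta s$, gives
\[
2\int_\Sigma|\nabla s|^2=2\int_\Sigma(1-s)\Delta s\le\sqrt{\mathcal I(1)\,\mathcal I(\Delta s)}\le a\sqrt{2C\eta}.
\]
Thus $4(1-\eta)^2\le\sqrt{2C\eta}$, and so $\eta\ge\eta_0$ for a universal $\eta_0>0$. By Lemma \ref{l:GB}, $A\le\int_\Sigma(1+s)=(2-\eta)a$. Therefore $2a/A-1\ge\eta_0/2$.
\end{proof}

\begin{corollary}\label{c:lin}
The inequality \eqref{e:lin} holds. If it holds with a constant $c$ in place of $c_*$, then so does \eqref{e:torus}.
\end{corollary}

\begin{proof}
On a Bers slice $\|dV\|_{WP}=\frac12\|\vartheta\|_X\le\frac12c_*\sqrt A$, which gives \eqref{e:lin}. Now let $Z$ be a point of Teichm\"uller space, and let $Q_k$ be the quasi-Fuchsian manifold determined by $\psi^{-k}Z$ and $\psi^kZ$. The volume of its convex core differs by a bounded amount from $2k\vol(M_\psi)$ by \cite{BB}, and from $V(Q_k)$ by \cite{Sch}. Hence
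\[
2k\vol(M_\psi)\le\frac c2\sqrt A\cdot2k\,d_{WP}(Z,\psi Z)+O(1).
\]
Divide by $2k$, let $k\to\infty$, and take the infimum over $Z$.
\end{proof}

\subsection{An example of type $(0,0;2,2,2,3)$}
Let $T$ be a torus, and let $O$ be the orbifold $T/\{\pm1\}$ with ramification index $3$ at the origin and $2$ at the other three branch points. Its hyperbolic area is $A_O=\pi/3$. The matrix $\psi_0=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ acts on $T$ and on $O$. Its eigenvalues are $e^{\pm\ell}$, where
\[
\ell=\log\frac{3+\sqrt5}2<0.96243 .
\]

\begin{lemma}\label{l:vol}
The mapping torus of $\psi_0$ on $O$ is a closed hyperbolic orbifold of volume $D(\zeta)$, where $\zeta(1-\zeta)=e^{2\pi i/3}$ and $\operatorname{Im}\zeta>0$. Moreover $D(\zeta)>0.4866$.
\end{lemma}

\begin{proof}
The mapping torus of $\psi_0$ on $T\setminus\{0\}$ is the figure-eight knot complement. We use its decomposition into two ideal tetrahedra \cite[Chapter 4]{Th}. For shapes $\zeta,\zeta'$ in the upper half plane, the gluing equation is $\zeta(1-\zeta)\zeta'(1-\zeta')=1$. The boundary of the fibre has holonomy $\zeta^2(1-\zeta)^2$, and the meridian has holonomy $\zeta'(1-\zeta)$.

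For $0\le\theta\le4\pi/3$, let $\zeta$ be the root of $\zeta(1-\zeta)=e^{i\theta/2}$ in the upper half plane, and put $\zeta'=1-\bar\zeta$. This is a path of solutions starting at the complete structure. For $\theta>0$ the boundary of the fibre has logarithmic holonomy $i\theta$, and the meridian has holonomy $|1-\zeta|^2\ne1$. So the completion is the mapping torus of $\psi_0$ on $T$, with cone angle $\theta$ along the zero section. Its volume is $D(\zeta)+D(\zeta')=2D(\zeta)$.

The triangulation is the layered one of \cite{FH}, in which each tetrahedron is spanned by a lattice parallelogram. The fibrewise involution $-1$ preserves each tetrahedron and exchanges its vertices in two pairs. Such a permutation is realized by an isometry for every shape, so the involution is an isometry. For $\theta=4\pi/3$ the quotient has cone angle $2\pi/3$ along the zero section and $\pi$ along the rest of the fixed locus. It is therefore the required orbifold.

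In this case $\zeta=-0.47356\ldots+i\,0.44477\ldots$. The triangle with vertices $0,1,\zeta$ has angles $x$, $\pi/3-2x$ and $2\pi/3+x$, where $x=0.293139\ldots$. The number $D(\zeta)$ is the sum of the values of the Lobachevsky function at these angles. To within $10^{-6}$, these values are $0.451066$, $0.503895$ and $-0.468343$.
\end{proof}

\begin{lemma}\label{l:length}
The Weil--Petersson translation length of $\psi_0$ on the Teichm\"uller space of $O$ is at most $\ell\sqrt{A_O}/1.0253$.
\end{lemma}

\begin{proof}
Represent the points of this Teichm\"uller space by flat tori $T$ of area one. Start from a torus on which the eigendirections of $\psi_0$ are orthogonal, and stretch them by $e^{\pm t}$, $0\le t\le\ell$. The endpoints of this path differ by $\psi_0$, and its velocity is a constant Beltrami differential $\mu$ with $|\mu|=1$.

Let $\rho|dz|^2$ be the pull-back to $T$ of the hyperbolic metric of $O$. The cotangent space is spanned by $dz^2$. So by duality the square of the Weil--Petersson speed is
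\[
\frac{\big|\iint_O\mu\,d^2z\big|^2}{\iint_O\rho^{-1}d^2z}=\frac{A_O}\Pi,\qquad \Pi=\iint_T\rho\,d^2z\iint_T\rho^{-1}d^2z .
\]
By Lemma \ref{l:app}, $\Pi>1.0514>1.0253^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:const}]
By Selberg's lemma, the orbifold of Lemma \ref{l:vol} is finitely covered by a closed hyperbolic manifold. This manifold is a mapping torus $M_\psi$. Its fibre is a closed surface covering $O$ with some degree $k$, and $\psi$ is a lift of some power $\psi_0^l$. Then $A=kA_O$ and $\vol(M_\psi)=klD(\zeta)$. Passing to the cover multiplies Weil--Petersson lengths by $\sqrt k$. So Lemmas \ref{l:vol} and \ref{l:length} give
\[
\frac{2\vol(M_\psi)}{\sqrt A\,\|\psi\|_{WP}}\ge1.0253\,\frac{2D(\zeta)}{A_O\,\ell}>\frac{1.0253\cdot6\cdot0.4866}{0.96243\,\pi}>0.99 .
\]
Thus \eqref{e:torus} fails with the constant $0.99$. By Corollary \ref{c:lin}, so does \eqref{e:lin}, while both hold with $c_*$. Hence $c_*>0.99$, and $c_*<1$ by Theorem \ref{t:gap}.
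\end{proof}

\appendix
\section{The hyperbolic metric on a torus with a cone point}\label{s:app}

Here we prove the estimate used in Lemma \ref{l:length}. We need Montgomery's theorem \cite{Mon}: among plane lattices $\Lambda$ of covolume one, the hexagonal lattice minimizes $\sum_{\xi\in\Lambda}e^{-t|\xi|^2}$ for every $t>0$. Since $(1+x)^{-2}=\int_0^\infty te^{-t}e^{-tx}dt$, it also minimizes $\sum_{\xi\ne0}(1+c|\xi|^2)^{-2}$ for every $c>0$.

\begin{lemma}\label{l:app}
Let $T$ be a flat torus of area one, and let $\rho|dz|^2$ be a hyperbolic metric on $T$ with a single cone point, of angle $4\pi/3$, at the origin. Then
\[
\Pi=\iint_T\rho\,d^2z\iint_T\rho^{-1}d^2z>1.0514 .
\]
\end{lemma}

\begin{proof}
We may assume that $\Pi\le1.052$. Let $u$ be $\log\rho$ minus its mean, and put $Z=\iint_Te^u\,d^2z$. Since $\iint_Te^{-u}d^2z\ge1$, we have $Z\le\Pi\le1.052$. The hyperbolic area of $T$ is $2\pi/3$, and $\rho$ is comparable to $|z|^{-2/3}$ near the origin. So the Liouville equation, for the flat Laplacian and in the sense of distributions, is
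\[
\Delta u=\frac{4\pi}3\Big(\frac{e^u}Z-\delta_0\Big).
\]
Write $e^u=1+u+R$. Then $R\ge0$ and $R$ has integral $Z-1$, so its Fourier coefficients satisfy $|\hat R(\xi)|\le Z-1$. For $\xi\ne0$ in the dual lattice, the equation gives
\[
\big(1+3\pi Z|\xi|^2\big)\,\hat u(\xi)=Z-\hat R(\xi),
\]
and hence $|\hat u(\xi)|\ge(1+3\pi Z|\xi|^2)^{-1}$.

In the hexagonal lattice of covolume one, $|\xi|^2=2N/\sqrt3$ with $N=k^2+kl+l^2$ and $(k,l)\in\mathbb Z^2$. Six vectors have $N=1$, all other nonzero vectors have $N\ge3$, and
\[
\sum_{(k,l)\ne0}N^{-2}=\pi^2\Big(1-\frac1{2^2}+\frac1{4^2}-\frac1{5^2}+\cdots\Big)=7.7111\ldots
\]
We have $2\sqrt3\,\pi Z<11.45$, and $1+11.45N<11.79N$ for $N\ge3$. Parseval's identity and Montgomery's theorem now give
\[
\sigma^2:=\iint_Tu^2\,d^2z\ge\frac6{12.45^2}+\frac{1.711}{11.79^2}>0.051 .
\]
Finally, $\Pi$ is the mean of $\cosh(u(z)-u(z'))$ over $T\times T$, and the mean of $(u(z)-u(z'))^2$ is $2\sigma^2$. By the inequality $\cosh x\ge1+x^2/2+x^4/24$ and the Cauchy--Schwarz inequality,
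\[
\Pi\ge1+\sigma^2+\sigma^4/6>1.0514 .\qedhere
\]
\end{proof}

\end{document}
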